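\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The exact number of radial normalized solutions]{The exact number of radial normalized solutions with many nodes to the NLS equation in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the radial solutions $(\lambda,u)\in\R\times H_0^1(B)$ of
\[
-\Delta u+\lambda u=|u|^{p-1}u\quad\text{in }B,\qquad \int_Bu^2\,dx=\rho,
\]
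where $B$ is a ball in $\R^N$. Soave proved that, for each $\rho>0$ and $1<p<2^*-1$, there is at least one with $j$ nodal regions when $j$ is large. For every $N\ge1$, every $\rho>0$ and every $1+4/N<p<2^*-1$, we show that for large $j$ there are exactly two up to sign: one with negative and one with positive frequency. We also show that this count is not always uniform as $\rho\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge1$. This paper concerns the real solutions of
\begin{equation}\label{pb}
\begin{cases}-\Delta u+\lambda u=|u|^{p-1}u&\text{in }B\\ u=0&\text{on }\pa B\end{cases}
\end{equation}
with a given mass
\begin{equation}\label{mass}
\int_Bu^2\,dx=\rho .
\end{equation}
Both $u$ and the frequency $\lambda$ are to be found. Each solution gives a standing wave $e^{i\lambda t}u(x)$ of the focusing nonlinear Schr\"odinger equation, whose flow conserves the mass. We work in the $L^2$-supercritical range
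\begin{equation}\label{range}
1+\frac4N<p<2^*-1,
\end{equation}
where $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=+\infty$ otherwise.

In this range, Noris, Tavares and Verzini \cite{NoTaVe} showed that positive solutions exist only up to a threshold mass, and that below it there are at least two; see also \cite{SoZo} on their number. Pierotti and Verzini \cite{PiVe} proved that a bound on the Morse index implies a bound on the mass. Arbitrary masses were reached by Soave \cite{So}. Let $\cS_j(\rho)$ be the set of radial solutions $(\lambda,u)$ of \eqref{pb}--\eqref{mass} with $u(0)>0$ and exactly $j$ nodal regions. The radial part of \cite[Theorem 1.1]{So} is proved by showing that, for $1<p<2^*-1$, $\rho>0$ and all large $j$, this set contains a solution with $\lambda<0$. Positive frequencies are left open in \cite[Remark 1.2]{So}.

Since then, Wang and Chang \cite{WaCh} have found infinitely many solutions of each mass on every bounded Lipschitz domain, also for $p=2^*-1$. Wang and Yin \cite{WaYi} have proved that the masses of radial solutions are bounded when $p\ge2^*-1$, so the radial existence theorem cannot be extended to larger exponents. None of these works bounds the size of a nonempty $\cS_j(\rho)$ from above when $j\ge2$. We therefore ask:

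\smallskip
\begin{center}
\emph{how many radial solutions have mass $\rho$ and $j$ nodal regions?}
\end{center}
\smallskip

For a fixed $\lambda>0$ and $N\ge3$, Tang \cite{Ta} proved that \eqref{pb} has only one radial solution with $u(0)>0$ and $j$ nodal regions; see \cite{CGY} for earlier uniqueness results on nodal solutions. This does not answer the question, because different frequencies can give the same mass. We answer it for every mass and all large $j$. Throughout the paper,
\[
\theta:=\frac2{p-1},
\]
so that \eqref{range} reads $N-2<2\theta<N$.

\begin{theorem}\label{thm1}
Let $N\ge1$ and $\rho>0$, and assume \eqref{range}. For every sufficiently large $j$, the set $\cS_j(\rho)$ has exactly two elements. Their frequencies satisfy $\lambda_j^-<0<\lambda_j^+$ and, as $j\to\infty$,
\[
\lambda_j^-=-\pi^2j^2(1+o(1)),\qquad \lambda_j^+\asymp\big(j^N/\rho\big)^{\frac2{N-2\theta}} .
\]
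\end{theorem}

The formula for $\lambda_j^-$ appears in \cite[Remark 2.6]{So} under an additional assumption on the shooting parameter.

One might expect more: that $\cS_j(\rho)$ has two elements for all $\rho$ below a threshold depending on $j$, and none above it. The next theorem shows that, for large $j$, this picture is correct away from two scales of mass. It also shows that the picture can be false at one of them.

\begin{theorem}\label{thm2}
Assume \eqref{range}. There exist $\eps\in(0,1)$ and $j_0$, depending only on $N$ and $p$, such that for $j\ge j_0$:
\begin{itemize}
\item[($i$)] if $\rho\ge\eps^{-1}j^{2\theta}$, then $\cS_j(\rho)$ is empty;
\item[($ii$)] if $0<\rho\le\eps j^{2\theta}$, then $\cS_j(\rho)$ contains exactly one solution with $\lambda>0$, none with $\lambda=0$, and at least one with $\lambda<0$. The latter is unique if $2\theta=N-1$, or if $\rho\,j^{N-1-2\theta}\notin[\eps,\eps^{-1}]$.
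\end{itemize}
On the other hand:
\begin{itemize}
\item[($iii$)] if $N=3$ and $p<5$ is close to $5$, there is $t>0$ such that $\cS_j(tj^{2\theta-2})$ has at least four elements for all large $j$.
\end{itemize}
\end{theorem}

We start from the shooting method of \cite{So}. To count solutions we need the sign of the derivative of the mass along a shooting branch. We obtain it from the map that sends a zero and its slope to the next zero and its slope. This map nearly preserves an action. That is the classical principle of adiabatic invariance \cite{Ar}, which we prove here together with derivative bounds.

Two situations need more. If $p=1+4/(N-1)$, which includes the cubic equation in dimension three, the first oscillations matter and contain no small parameter. We treat them with an explicit barrier for a Riccati equation. If $\lambda>0$, the last oscillations approach a separatrix, where averaging fails, and we estimate them directly. The Wronskians used in both arguments come from the uniqueness theory at fixed frequency \cite{Co,Kw,Ta}. Negative frequencies are treated in Section \ref{sec:neg}, positive ones in Section \ref{sec:pos}, and the example in Section \ref{sec:ex}.

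\begin{remark}
Some cases remain open.

\emph{(i) Masses of order $j^{2\theta}$.} By Theorem \ref{thm2}, the largest mass of a radial solution with $j$ nodal regions has this order. We do not count the solutions when $\eps<\rho j^{-2\theta}<\eps^{-1}$.

\emph{(ii) Few nodal regions.} Our count requires $j$ to be large. By Theorem \ref{thm2}-($iii$), the threshold for $j$ in Theorem \ref{thm1} cannot in general be chosen independently of $\rho\in(0,1]$.
\end{remark}

The letters $c,C$ stand for positive constants, depending only on $N$ and $p$ unless we say otherwise. We write $a\asymp b$ for $cb\le a\le Cb$.

\section{Proof of Theorem \ref{thm1} - negative frequencies}\label{sec:neg}

Set $d:=N-1$ and $\kappa:=2\theta+2-N>0$. For $\sigma=\pm1$ and $\alpha>0$, let $U$ solve
\begin{equation}\label{ivp}
U''+\frac drU'-\sigma U+|U|^{p-1}U=0,\qquad U(0)=\alpha,\quad U'(0)=0 .
\end{equation}
The solution is global and $C^1$ in $\alpha$, and its zeros $r_1<r_2<\dots$ are simple. Put $s_n:=|U'(r_n)|$. The formulas
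\[
\lambda=\sigma r_j^2,\qquad u(x)=r_j^\theta U(r_j|x|)
\]
give a bijection between the values of $\alpha$ for which $r_j$ exists and the radial solutions of \eqref{pb} with $u(0)>0$, $j$ nodal regions and $\sigma\lambda>0$. The mass is
\begin{equation}\label{Mj}
M_j(\alpha)=|\mathbb S^{N-1}|\,r_j^{2\theta-N}m_j,\qquad m_j:=\int_0^{r_j}U^2r^d\,dr .
\end{equation}

We use the following facts from \cite[Section 2 and Proposition 2.5]{So}. If $\sigma=-1$, or if $\sigma$ is replaced by $0$, then $U$ has infinitely many zeros. By scaling, \eqref{pb} with $\lambda=0$ then has exactly one radial solution with $u(0)>0$ and $j$ nodal regions. Its mass $M_j^0$ satisfies
\begin{equation}\label{LE}
M_j^0\asymp j^{2\theta}.
\end{equation}

The aim of this section is the next statement.

\begin{proposition}\label{prop:neg}
Let $\sigma=-1$. Consider a sequence of pairs $(j,\alpha)$ along which $j\to\infty$ and $j^{-2\theta}M_j(\alpha)\to0$. Then $r_j/j\to\pi$. If in addition $2\theta=d$, or $j^{d-2\theta}M_j(\alpha)$ tends to $0$ or to $+\infty$, then eventually $M_j'(\alpha)>0$.
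\end{proposition}

The first two subsections cover both signs of $\sigma$, since Section \ref{sec:pos} also relies on them.

\subsection{From one zero to the next}
Let $F(u):=|u|^{p+1}/(p+1)-\sigma u^2/2$. For $s>0$, let $u$ solve the autonomous problem $u''+F'(u)=0$, $u(0)=0$, $u'(0)=s$. Denote its first positive zero by $T(s)$, and set
\[
J(s):=\int_0^Tu'^2,\qquad K(s):=\frac1J\int_0^Tu^2 .
\]
If $A>0$ is defined by $F(A)=s^2/2$, then $J=2\int_0^A\sqrt{s^2-2F}$ and
\begin{equation}\label{T}
T=2\int_0^1\Big(\tfrac2{p+1}A^{p-1}(1-z^{p+1})-\sigma(1-z^2)\Big)^{-1/2}dz .
\end{equation}
Hence $J'=sT$ and $T'<0$. We define
\[
\chi:=-\frac{T'/T}{J'/J},\qquad \tilde\chi:=\frac{K'/K}{J'/J}.
\]
To a zero $r>0$ with slope $\pm s$ we associate
\[
x:=\log r,\qquad y:=\log\big(r^dJ(s)\big),\qquad h:=T(s)/r .
\]
We write $O_1(h^k)$ for a function which is bounded by $Ch^k$ together with its first derivatives in $(x,y)$.

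Fix $\bar s\in(0,1)$. If $\sigma=-1$ we call every $s>0$ \emph{admissible}; if $\sigma=1$ we require $s\ge\bar s$. For $\sigma=1$ the constants of this section may depend on $\bar s$.

\begin{lemma}\label{lem:map}
$(i)$ For $s>0$ if $\sigma=-1$, and for $s\ge\bar s/2$ if $\sigma=1$, the functions $\chi$ and $\tilde\chi$ are bounded, and
\begin{equation}\label{TK}
T\asymp\min\{1,J^{-\frac1{2\theta+1}}\},\qquad K\asymp T^2 .
\end{equation}
If $\sigma=1$, then also $\chi\ge c$. As $s\to\infty$, we have $sJ'/J\to\frac{2\theta+1}{\theta+1}$, and $s^{1/(\theta+1)}T$ has a positive limit. If $\sigma=-1$ and $s\to0$, then $T\to\pi$, $J/s^2\to\pi/2$, $sJ'/J\to2$ and $\chi,\tilde\chi\to0$.

$(ii)$ There is $h_0>0$ with the following property. Suppose that a solution of the equation in \eqref{ivp} vanishes at $r$ with slope $\pm s$, where $s$ is admissible and $h\le h_0$. Then it has a next zero $r_+$, with $s_+\ge s/2$, and
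\begin{gather}
x_+=x+h+O_1(h^2),\qquad y_+=y+O_1(h^2),\label{step}\\
h_+=h\big(1-(1-d\chi)h+O(h^2)\big),\label{steph}\\
\int_r^{r_+}U^2t^d\,dt=e^yK(s)\big(1+O_1(h)\big).\label{stepm}
\end{gather}
\end{lemma}

\begin{proof}
Define $\tau=\tau(s)>0$ and $\nu=\nu(s)$ by $\nu=s^{p-1}\tau^{p+1}=1+\sigma\tau^2$. Then
\begin{equation}\label{nu}
\frac{s\tau'}\tau=-\frac\nu{\nu+\theta},\qquad s\nu'=\frac{2\nu(1-\nu)}{\nu+\theta},\qquad \tau\asymp\min\{1,s^{-\frac1{\theta+1}}\}.
\end{equation}
The parameter $\nu$ stays in $[0,1]$ if $\sigma=-1$, and in a compact interval $[1,\bar\nu]$ if $\sigma=1$. It tends to $1$ as $s\to\infty$, and to $0$ if $\sigma=-1$ and $s\to0$.

Put $\epsilon:=\tau/r$ and $U(r+\tau t)=\pm s\tau\psi(t)$. Up to the next zero,
\[
\psi''+\frac{d\,\epsilon}{1+\epsilon t}\psi'+(1-\nu)\psi+\nu\psi^p=0,\qquad\psi(0)=0,\quad\psi'(0)=1 .
\]
For small $|\epsilon|$ the first positive zero of $\psi$ exists. This zero, the slope there, and the integral of $\psi^2(1+\epsilon t)^d$ up to it are $C^\infty$ functions of $(\nu,\epsilon)$. Indeed, the equation is smooth where $\psi>0$. Near the two zeros we can use $\psi$ as the independent variable, and the resulting system is smooth in the unknowns and the parameters.

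Taking $\epsilon=0$, we see that $T/\tau$, $J/(s^2\tau)$, $K/\tau^2$ and $sJ'/J=s^2T/J$ are smooth positive functions of $\nu$ on the closed intervals above. By \eqref{nu}, $\chi$ and $\tilde\chi$ are smooth in $\nu$ and vanish at $\nu=0$, where $\psi=\sin t$. Moreover $\chi=1/(2\theta+1)$ at $\nu=1$, and $\chi>0$ for $\nu>1$. This proves ($i$).

For ($ii$), note that $h\asymp\epsilon$. The energy identity for $\psi$ gives
\[
\frac{s_+}s=1-\frac{d\,J}{rs^2}+O(\epsilon^2).
\]
As $J'=sT$, we get $\log J(s_+)-\log J(s)=-d\,h+O(\epsilon^2)$. Also $x_+-x=h+O(\epsilon^2)$. This gives \eqref{step}, and \eqref{stepm} follows by scaling. In view of \eqref{nu}, each remainder is the stated power of $\epsilon$ times a smooth function of $(\nu,\epsilon)$. The derivatives of $\nu$ and $\log\epsilon$ in $(x,y)$ are bounded, so the remainders obey the $O_1$ bounds. Finally,
\begin{equation}\label{gradh}
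\pa_x\log h=-(1-d\chi),\qquad\pa_y\log h=-\chi,
\end{equation}
and $\chi$ has bounded derivatives. This yields \eqref{steph}.
\end{proof}

\subsection{Behavior over many oscillations}
An index $n$ indicates evaluation at $(r_n,s_n)$.

\begin{lemma}\label{lem:iter}
There is $\bar h>0$ such that the following holds, with constants independent of $l$. Suppose that $s_l$ is admissible and $h_l\le\bar h$. Set
\[
I:=e^{y_l},\qquad g(r):=\max\big\{r,(Ir^\kappa)^{\frac1{2\theta+1}}\big\}.
\]
As long as $s_l,\dots,s_{n-1}$ are admissible, the zero $r_n$ exists and
\begin{equation}\label{iter}
|y_n-y_l|\le Ch_l,\qquad h_n^{-1}\asymp g(r_n)\asymp h_l^{-1}+n-l .
\end{equation}
Let $(\xi_n,\eta_n)$ be the image of a vector $(\xi_l,\eta_l)$ under the differential of $(x_l,y_l)\mapsto(x_n,y_n)$. Put $\Lambda:=|\xi_l|+|\eta_l|$ and $\omega_n:=-\xi_n/h_n$. Then, for $l\le i<n$,
\begin{equation}\label{diter}
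|\xi_n|+|\eta_n|\le C\Lambda,\quad|\eta_n-\eta_l|\le Ch_l\Lambda,\quad|\omega_{i+1}-\omega_i-\chi_i\eta_i|\le Ch_i\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
While $|y_n-y_l|\le1$, we have $h_n^{-1}\asymp g(r_n)$ by \eqref{TK}. In particular $h_n\le Ch_l$, so Lemma \ref{lem:map} applies. As a function of $x$, $\log g$ has slope between $\kappa/(2\theta+1)$ and $1$. Thus $g(r_{n+1})-g(r_n)\asymp g(r_n)h_n\asymp1$. This gives the second part of \eqref{iter}, and hence $\sum h_n^2\le Ch_l$. By \eqref{step}, $|y_{n+1}-y_l|\le Ch_l<1$, which closes the induction.

By \eqref{step} and \eqref{gradh},
\begin{align*}
\xi_{i+1}&=\xi_i-h_i\big((1-d\chi_i)\xi_i+\chi_i\eta_i\big)+O(h_i^2)(|\xi_i|+|\eta_i|),\\
\eta_{i+1}&=\eta_i+O(h_i^2)(|\xi_i|+|\eta_i|).
\end{align*}
Dividing the first line by \eqref{steph}, we find
\[
\omega_{i+1}=\omega_i+\chi_i\eta_i+O(h_i)(|\xi_i|+|\eta_i|).
\]
Let $L:=\max_{l\le i\le n}(|\xi_i|+|\eta_i|)$. Summation gives $|\eta_i-\eta_l|\le Ch_lL$ and
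\[
|\xi_i|=h_i|\omega_i|\le\frac{h_i}{h_l}|\xi_l|+Ch_i(i-l)(\Lambda+h_lL)\le C\Lambda+Ch_lL .
\]
For small $\bar h$ we conclude that $L\le C\Lambda$, and \eqref{diter} follows.
\end{proof}

We apply the lemma to \eqref{ivp}. Unless stated otherwise,
\[
\delta:=\alpha\,\pa_\alpha,\qquad\xi_n=\delta x_n,\qquad\eta_n=\delta y_n .
\]
The function $\alpha^{-1}U(\alpha^{-1/\theta}r)$ solves \eqref{ivp} with initial value $1$ and with $\sigma\alpha^{1-p}$ in place of $\sigma$. It is $C^1$ in this last parameter. As $\alpha\to\infty$ it tends to the Lane--Emden solution, whose zeros and absolute slopes we call $\hat r_n$ and $\hat s_n$. For fixed $l$, we obtain
\begin{equation}\label{ainf}
\xi_l\to-1/\theta,\quad\eta_l\to\kappa/\theta,\quad y_l\to+\infty,\quad M_l\to M_l^0\qquad(\alpha\to\infty).
\end{equation}
Moreover, $h_l$ tends to a constant multiple of $(\hat r_l^{\,\kappa}\,\hat r_l^N\hat s_l^2)^{-1/(2\theta+2)}$. This limit is small for large $l$, because $\hat r_l\to\infty$ and $\hat r_l^N\hat s_l^2$ increases with $l$ by the Pohozaev identity.

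If $\sigma=-1$, then $U/\alpha$ is $C^1$ in the parameter $\alpha^{p-1}\ge0$, and so
\begin{equation}\label{azero}
\xi_l\to0,\quad\eta_l\to2,\quad y_l\to-\infty,\quad M_l\to0\qquad(\alpha\to0).
\end{equation}
In both limits, $h_l$ and $m_l/(e^{y_l}T_l^2)$ converge to positive numbers, and $\delta\log m_l$ stays bounded.

We now fix the starting index $l$.

\emph{Case $\sigma=-1$.} Here $h_n\to0$ as $n\to\infty$, uniformly in $\alpha>0$. For large $\alpha$ this follows from \eqref{iter}. For bounded $\alpha$ it follows from $h_n\le C/r_n$ and Sturm comparison, since $|U|\le\alpha$. We fix $l$ so that $h_l\le\bar h$ for every $\alpha>0$.

\emph{Case $\sigma=1$.} We take $l$ large, and then restrict to $\alpha\ge\bar\alpha$ with $\bar\alpha$ large. Then $s_l$ is admissible and $h_l$ is as small as we wish. By \eqref{ainf}, \eqref{diter} and $\chi\ge c$, we can arrange that $\eta_n\ge\kappa/(2\theta)$ and that $\omega_n$ is positive and increasing. Thus
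\begin{equation}\label{signs}
\xi_n<0<\eta_n\qquad\text{whenever $n\ge l$ and $s_l,\dots,s_{n-1}\ge\bar s$.}
\end{equation}

In both cases we have $h_n\asymp1/n$, $r_n^dJ_n\asymp I$ and $|\xi_n|+|\eta_n|\le C$, uniformly in $\alpha$, in the range of Lemma \ref{lem:iter}.

\begin{lemma}\label{lem:mass}
If $j>l$ and $s_l,\dots,s_{j-1}$ are admissible, then
\[
r_j\asymp jT_j,\qquad m_j\asymp IjT_j^2,\qquad M_j\asymp j^{2\theta}\min\{1,J_j\}.
\]
For each $t\in(0,1)$ there is $C_t$ such that $J_n\le C_tJ_j$ when $\max\{l,tj\}\le n\le j$.
\end{lemma}

\begin{proof}
The first estimate restates $h_j\asymp1/j$. Since $g(r_n)\asymp n$, the radii $r_n$ and $r_j$ are comparable when $n\ge tj$, with constants depending on $t$. The same then holds for $J_n$ and $J_j$, and for $T_n$ and $T_j$. Also $T_n\le CT_j$ for $l\le n\le j$, because $T_n\asymp r_n/g(r_n)$ and $r/g(r)$ is nondecreasing. Summing \eqref{stepm} gives the estimate for $m_j$. Finally, $I\asymp(jT_j)^dJ_j$, so \eqref{Mj} gives $M_j\asymp j^{2\theta}J_jT_j^{2\theta+1}$. We conclude by \eqref{TK}.
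\end{proof}

For the rest of this section $\sigma=-1$. Since $|\eta_{n+1}-\eta_n|\le Cn^{-2}$, the sequence $\eta_n$ converges uniformly in $\alpha$ to a continuous function $\eta_\infty$. By \eqref{ainf} and \eqref{azero},
\begin{equation}\label{etalim}
\lim_{\alpha\to0}\eta_\infty(\alpha)=2,\qquad\lim_{\alpha\to\infty}\eta_\infty(\alpha)=\kappa/\theta .
\end{equation}

\subsection{The exponent $p=1+4/(N-1)$}
At this exponent a fixed mass corresponds to values of $\alpha$ in a compact subset of $(0,\infty)$, so \eqref{etalim} is not enough.

\begin{lemma}\label{lem:barrier}
If $2\theta=d$, then $\eta_\infty(\alpha)>0$ for every $\alpha>0$.
\end{lemma}

\begin{proof}
Dots denote derivatives in $x=\log r$. The function $w:=r^\theta U$ satisfies
\[
\ddot w-\dot w+r^2w+\varphi(w)=0,\qquad\varphi(w):=|w|^{p-1}w-\theta(\theta-1)w .
\]
Let $\Phi$ be the primitive of $\varphi$ with $\Phi(0)=0$. The linearized operator is $\cL z:=\ddot z-\dot z+(r^2+\varphi'(w))z$.

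\medskip
\noindent\textbf{Step 1) A Riccati equation.} For any function $z$, set
\[
Z:=\dot w\dot z-\ddot wz,\qquad W:=\dot wz-w\dot z,\qquad\cD:=\dot w^2-w\ddot w .
\]
Then $\cD z=wZ+\dot wW$, and
\begin{equation}\label{ZWD}
\begin{aligned}
\dot Z&=Z+2r^2wz+\dot w\,\cL z,\\
\dot W&=W+(p-1)|w|^{p-1}wz-w\,\cL z,\\
\dot\cD&=\cD+(p-1)|w|^{p-1}w\dot w+2r^2w^2 .
\end{aligned}
\end{equation}
By the last line, $r^{-1}(\cD-\frac{p-1}{p+1}|w|^{p+1})$ is strictly increasing. It is $O(r^N)$ as $r\to0$, so
\begin{equation}\label{Dpos}
\cD>\tfrac{p-1}{p+1}|w|^{p+1}\ge0 .
\end{equation}
Where $W>0$, the quotient $\beta:=Z/W$ therefore satisfies
\begin{equation}\label{ric}
\dot\beta=\cF(x,\beta)+\frac{\cD\,z\,\cL z}{W^2},\qquad
\cF(x,\beta):=\frac{w(\dot w+\beta w)\big(2r^2-(p-1)|w|^{p-1}\beta\big)}\cD .
\end{equation}

\medskip
\noindent\textbf{Step 2) A monotone amplitude.} Let
\[
G:=w^2+r^{-2}\dot w^2,\qquad H:=G+2r^{-2}\Phi(w),\qquad\text{so that}\quad\dot H=-4r^{-2}\Phi(w).
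\]
If $N\le3$, then $\theta\le1$, and we put $w_*:=0$ and $x_*:=-\infty$.

If $N\ge4$, then $\theta>1$, $p<3$, and $H\to0$ as $x\to-\infty$. In this case let $w_*$ be the positive zero of $\Phi$, and let $x_*\le+\infty$ be the first point at which $H=w_*^2$. For $x<x_*$ we have $|w|<w_*$, because $H\ge w_*^2$ wherever $|w|=w_*$. On this half-line, then, $\Phi(w)\le0$ and $H$ is positive and increasing.

Define
\[
Y(x):=H(x)\quad(x<x_*),\qquad Y(x):=\max\Big\{w_*^2,\sup_{(-\infty,x]}w^2\Big\}\quad(x\ge x_*).
\]
This function is positive, continuous and nondecreasing. We claim that
\begin{equation}\label{Y}
Y\le G\quad\text{and}\quad Y\le H\qquad\text{wherever }w^2<Y .
\end{equation}
This is clear for $x\le x_*$. On a component of $\{x>x_*:w^2<Y\}$, the function $Y$ is constant and $\Phi(\sqrt Y)\ge\max\{0,\Phi(w)\}$. There, $H-Y-2r^{-2}\Phi(\sqrt Y)$ has derivative $4r^{-2}(\Phi(\sqrt Y)-\Phi(w))\ge0$. The left endpoint of the component is finite, since $w^2$ increases near $-\infty$. At that endpoint either $x=x_*$ or $w^2=Y$, and in both cases the expression is nonnegative. It stays nonnegative on the component, which proves \eqref{Y}.

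\medskip
\noindent\textbf{Step 3) The barrier.} Put $\vartheta:=r^2(Y-w^2)/\dot w^2$ where $w^2<Y$, and $\vartheta:=0$ elsewhere. By \eqref{Y}, this is well defined and $0\le\vartheta\le1$. Where $w^2<Y$ we also have
\[
\cD+w\dot w=r^2G+w\varphi(w)\ge r^2H>0 .
\]
Hence $\cD+\vartheta w\dot w>0$ everywhere, and we can define
\[
\beta_0:=\frac{r^2(w^2-Y)}{\cD+\vartheta w\dot w}.
\]
The denominator is continuous, because $|\vartheta\dot w|\le r|Y-w^2|^{1/2}$. We show that the upper right Dini derivative of $\beta_0$ satisfies
\begin{equation}\label{sub}
D^+\beta_0\le\cF(x,\beta_0)\qquad\text{on }\R .
\end{equation}

\emph{Case 1: $w^2<Y$.} Locally, $\beta_0$ is the quotient $Z/W$ of the function $z=\gamma\dot w$, where $\gamma:=\exp(-\int\vartheta)$. Indeed, $Z=\gamma r^2(w^2-Y)$ and $W=\gamma(\cD+\vartheta w\dot w)$. The first line of \eqref{ZWD} gives
\[
z\,\cL z=\gamma^2r^2\big((1-\vartheta)(w^2-Y)-\dot Y\big)\le0,
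\]
with right derivatives at $x_*$. Now \eqref{sub} follows from \eqref{ric}.

\emph{Case 2: $w^2=Y$.} Here $\beta_0=0$. As $Y$ is nondecreasing, $D^+\beta_0\le2r^2w\dot w/\cD=\cF(x,0)$.

\emph{Case 3: $w^2>Y$.} This requires $N\ge4$ and $x<x_*$. Then $\beta_0>0$ and $\cD\beta_0=-\dot w^2-2\Phi(w)$, whose derivative is $2r^2w\dot w-2\dot w^2$. Using \eqref{ZWD}, we compute
\[
\cD\big(\cF(x,\beta_0)-\dot\beta_0\big)=2\dot w^2+\cD\beta_0+\beta_0\big(4r^2w^2-(p-1)|w|^{p+1}\beta_0\big).
\]
The last bracket is nonnegative, because \eqref{Dpos} and $p<3$ give
\[
(p-1)|w|^{p+1}\beta_0\le(p+1)\cD\beta_0\le4r^2w^2 .
\]
This proves \eqref{sub}.

\medskip
\noindent\textbf{Step 4) Comparison.} Near $-\infty$ we have $\beta_0\le0$. For $N\le3$ this holds because $Y=w^2$ there. For $N\ge4$ it holds because $\dot w^2+2\Phi(w)=(\theta+o(1))w^2$.

The function $z_0:=r^\theta\delta U$ solves $\cL z_0=0$, and its $Z$ and $W$ are $O(r^{2\theta+2})$ as $r\to0$. By \eqref{ZWD}, both are positive near $-\infty$. Fix $x_0$ at which they are positive and $\beta_0\le0$. Let $\mathcal O$ be the set of solutions of $\cL z=0$ with $Z(x_0)>0$ and $W(x_0)>0$. It is open and contains $z_0$.

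Let $z\in\mathcal O$. As long as $W>0$, \eqref{ric}, \eqref{sub} and the comparison principle for scalar equations give $\beta\ge\beta_0$. Consequently
\[
\dot W/W=1+(p-1)|w|^{p-1}(w\dot w+\beta w^2)/\cD
\]
is bounded below on bounded intervals, and $W$ never vanishes after $x_0$. At a zero $x_n>x_0$ of $w$ we have $\beta_0=-\vartheta\ge-1$ and $\ddot w=\dot w$. Therefore $\dot w\dot z=Z+W\ge0$ at $x_n$.

Every solution of $\cL z=0$ induces variations $(\xi_n,\eta_n)$ of $(x_n,y_n)$, and the correspondence is a linear isomorphism for each $n$. By Lemma \ref{lem:iter}, these variations are bounded and $\eta_\infty[z]:=\lim\eta_n$ exists. The induced variation of $\log(r_n^{d/2}s_n)$ is
\[
\frac{\dot z}{\dot w}(x_n)=\frac d2\,\xi_n+\frac{J_n}{s_nJ'(s_n)}(\eta_n-d\,\xi_n)=\frac{\eta_n}2+o(1),
\]
since $s_n\to0$. Thus the linear functional $\eta_\infty[\cdot]$ is nonnegative on $\mathcal O$. It is not identically zero: apply \eqref{diter} to the vector $(0,1)$ at a large starting index. A nonzero linear functional that is nonnegative on an open set is positive there. Hence $\eta_\infty(\alpha)=\eta_\infty[z_0]>0$.
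\end{proof}

\subsection{The derivative of the mass}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
By Lemma \ref{lem:mass}, $J_j\to0$. Hence $T_j\asymp1$ and
\begin{equation}\label{MI}
m_j\asymp Ij,\qquad M_j\asymp Ij^{2\theta-d}.
\end{equation}
Fix $t\in(0,1)$. Uniformly for $tj\le n\le j$, we have $J_n\to0$, and so $T_n\to\pi$ and $\chi_n,\tilde\chi_n\to0$. For the other $n$ these three quantities are bounded.

Since $r_{n+1}-r_n=T_n(1+O(1/n))$ and $t$ is arbitrary, we get $r_j/j\to\pi$. In the same way, \eqref{diter} gives $\omega_j=o(j)$, that is, $\xi_j\to0$.

Let $\mu_n:=m_{n+1}-m_n$. By \eqref{stepm},
\[
\delta\log\mu_n=\eta_n+\tilde\chi_n(\eta_n-d\,\xi_n)+O(1/n).
\]
This is bounded, and it equals $\eta_\infty(\alpha)+o(1)$ for $tj\le n<j$. Moreover $\mu_n/m_j\le C/j$ and $m_l+|\delta m_l|\le Cm_j/j$. Averaging and letting $t\to0$, we obtain
\[
\delta\log M_j=(2\theta-N)\xi_j+\delta\log m_j=\eta_\infty(\alpha)+o(1).
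\]
If $2\theta=d$, then $\inf\eta_\infty>0$ by \eqref{etalim} and Lemma \ref{lem:barrier}. If $j^{d-2\theta}M_j$ tends to $0$ or $+\infty$, then so does $I$ by \eqref{MI}, and hence so does $\alpha$. In that case \eqref{etalim} suffices.
\end{proof}

\section{Proof of Theorem \ref{thm1} - positive frequencies}\label{sec:pos}

In this section $\sigma=1$.

\begin{proposition}\label{prop:pos}
Assume \eqref{range}. There is $\eps>0$ such that the following holds for all large $j$. The zero $r_j$ exists precisely for $\alpha$ in an interval $(\alpha_j,\infty)$. On this interval $M_j\le Cj^{2\theta}$, and $M_j\to0$ as $\alpha\to\alpha_j$. Wherever $M_j\le\eps j^{2\theta}$, we have
\[
M_j'>0\qquad\text{and}\qquad M_j\asymp j^Nr_j^{2\theta-N}.
\]
\end{proposition}

For $N=1$ the equation is autonomous, and zeros exist exactly when $F(\alpha)=s^2/2$ for some $s>0$. Then $r_j=(j-\frac12)T$ and $M_j=2(j-\frac12)^{2\theta}T^{2\theta-1}JK$. The function $T^{2\theta-1}JK$ has a positive limit as $s\to\infty$. The equation and the conservation of energy give
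\[
JK=(2\theta+1)J-(\theta+1)s^2T,\qquad\text{whence}\quad(JK)'\ge-sT .
\]
For small $s$, \eqref{T} gives $T\asymp\log(1/s)$ and $-T'\ge c/s$, and $JK\asymp1$. As $2\theta<1$, the function $T^{2\theta-1}JK$ has positive derivative for small $s$ and tends to $0$ as $s\to0$. This proves the proposition for $N=1$. From now on $N\ge2$.

\medskip
\noindent\textbf{Step 1) Elementary bounds.} Suppose that $r_j$ exists. The energy $E:=U'^2/2+F(U)$ satisfies $E'=-d\,U'^2/r$, so it is positive on $[0,r_j]$. Hence $U'\ne0$ at the points of this interval where $|U|\le1$. These points form $j$ intervals $[a_n,b_n]\ni r_n$, with $b_j=r_j$, which we call \emph{valleys}. Put $e_n:=E(b_n)>0$.

In the $n$-th valley $U'^2\ge c(e_n+U^2)$. Integrating in the variable $U$, we get
\begin{equation}\label{valley}
b_n-a_n\le C\log(2+1/e_n),\qquad\int_{a_n}^{b_n}\frac{dr}{U'^2}\le\frac C{e_n}.
\end{equation}
If $n<j$ and $e_n\le\bar E$, then
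\begin{equation}\label{bump}
a_{n+1}-b_n\le C,\qquad e_n-e_{n+1}\ge c/b_n,
\end{equation}
with constants depending on $\bar E$ and on a positive lower bound for $b_n$. To see this, note that all orbits of the autonomous equation leave the compact set $\{|u|\ge1,\ 0\le E\le\bar E\}$ in bounded time, crossing $|u|=1$ transversally. By continuous dependence, so does $U$ once $r$ is large. This gives the first bound. The second holds because $|U'(b_n)|\ge c$ and $U''$ is bounded.

Now suppose that $\alpha$ is bounded. Then $b_1\ge c$, and the argument just given shows that $a_1\le C$. By \eqref{valley} and \eqref{bump}, $b_n\le Cn\log(2+b_n)$ for $n<j$. So $b_n\le Cn\log(n+1)$, and
\[
\sum_{1\le n<j}\frac c{n\log(n+1)}\le F(\alpha).
\]
Thus $j$ is bounded. In other words, \emph{if $j$ is large, then every $\alpha$ for which $r_j$ exists is large}.

\medskip
\noindent\textbf{Step 2) Approach to the separatrix.} We take $\bar s$ small, as determined in Steps 2 and 3, and then $j$ large, so that $\alpha\ge\bar\alpha$. Let $q>l$ be the first index with $s_q<\bar s$. It exists because otherwise $J_n\asymp Ir_n^{-d}\to0$. Put $R:=r_q$. We have $s_q\ge\bar s/2$, so Lemma \ref{lem:mass} gives
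\begin{equation}\label{R}
R\asymp q\asymp I^{1/d},\qquad m_q\asymp R^N,
\end{equation}
with constants depending on $\bar s$. In particular $R$ is large when $j$ is large. By \eqref{signs} and Lemma \ref{lem:mass},
\begin{equation}\label{easy}
j\le q\quad\Longrightarrow\quad r_j'(\alpha)<0,\quad r_j\le Cj,\quad M_j\asymp j^{2\theta}.
\end{equation}

Assume from now on that $j>q$. \emph{Until the end of Step 3, constants do not depend on $\bar s$.} We claim that
\begin{equation}\label{count}
j-q\le C\bar s^2R,\qquad a_j\le2R,\qquad e_n\ge\frac{c(j-n)}R\quad(q\le n<j).
\end{equation}
Let $q\le n<j$ and suppose that $a_n\le2R$, as is true for $n=q$. By \eqref{valley} and \eqref{bump}, $b_n\le2R+C\log(2+b_n)$, so $b_n\le3R$. Summing \eqref{bump}, we get $e_i\ge c(n+1-i)/R$ for $q\le i\le n$. Since $e_q\le\bar s^2$, it follows that $n+1-q\le C\bar s^2R$. Therefore
\[
a_{n+1}-R\le C\sum_{1\le k\le C\bar s^2R}\log\Big(2+\frac Rk\Big)\le C\bar s^2\log(1/\bar s)\,R\le R
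\]
for small $\bar s$. Induction on $n$ proves \eqref{count}.

\medskip
\noindent\textbf{Step 3) Variations up to the last valley.} Let $v:=\delta U$. In the valleys, define
\[
X:=\frac v{U'},\qquad Q:=\Big(\frac rR\Big)^d(U'v'-U''v).
\]
At a fixed value of $U$, the variation of $r$ is $-X$ and the variation of $E$ is $(R/r)^dQ$. The equations for $v$ and $U'$ give
\begin{equation}\label{XQ}
X'=\Big(\frac Rr\Big)^d\frac Q{U'^2},\qquad Q'=-\frac d{r^2}\Big(\frac rR\Big)^dU'^2X .
\end{equation}
By \eqref{signs} and $J'=sT$,
\[
X(R)=R|\xi_q|>0,\qquad Q(R)=\frac{J_q}{T_q}\big(\eta_q+d\,|\xi_q|\big).
\]
Here $J_q\ge c$ and $T_q\le C\log(1/\bar s)$. Multiplying $\delta$ by a positive number, we may assume that
\begin{equation}\label{init}
Q(R)=1,\qquad0<X(R)\le CR\log(1/\bar s).
\end{equation}

Between two valleys the equation is a regular perturbation of the autonomous one, with parameter $1/b_n$. By the transversality noted in Step 1,
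\[
a_{n+1}=b_n+f_1(e_n,1/b_n),\qquad E(a_{n+1})=e_n-b_n^{-1}f_2(e_n,1/b_n),
\]
with $f_1,f_2$ smooth on $[0,1]\times[0,c]$. Differentiating, we get for $q\le n<j$
\begin{equation}\label{jump}
\begin{aligned}
|X(a_{n+1})-X(b_n)|&\le C\big(|Q(b_n)|+R^{-2}|X(b_n)|\big),\\
|Q(a_{n+1})-Q(b_n)|&\le C\big(R^{-1}|Q(b_n)|+R^{-2}|X(b_n)|\big).
\end{aligned}
\end{equation}

Let $V$ be the part of the valleys that lies in $[R,a_j]$. Set $L:=\max_V|Q|$, and let $X_n$ be the maximum of $|X|$ on $V\cap[a_n,b_n]$. We may assume $j-q\le R$. From \eqref{valley}, \eqref{count}, \eqref{XQ} and \eqref{jump} we obtain
\begin{equation}\label{Xn}
X_n\le CX(R)+CLR\sum_{i=q}^n\frac1{j-i}\qquad(q\le n<j).
\end{equation}
Exchanging the order of summation gives $\sum_{n=q}^{j-1}X_n\le C(j-q)(X(R)+LR)$. The integral of $U'^2$ over each $V\cap[a_n,b_n]$ is bounded. Hence \eqref{XQ}--\eqref{jump} yield, on $V$,
\[
|Q-1|\le\frac{C(j-q)L}R+\frac C{R^2}\sum_{n=q}^{j-1}X_n\le C\bar s^2\big(L+\log(1/\bar s)\big).
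\]
For small $\bar s$ this forces $\frac12\le Q\le2$ on $V$. Then $|X|\le CR\log R$ on $V$ for large $R$, by \eqref{Xn} and \eqref{jump}.

By \eqref{jump}, $X$ now changes by at most $C$ between two valleys. On $V$ we have $U'^2\le\bar s^2+U^2$, so $X$ increases by at least $c/\bar s^2$ across each $V\cap[a_n,b_n]$ with $q\le n<j$. We fix $\bar s$ so small that this gain exceeds the loss and that the earlier requirements hold. In conclusion,
\begin{equation}\label{last}
\tfrac12\le Q(a_j)\le2,\qquad0<X(a_j)\le CR\log R .
\end{equation}

\medskip
\noindent\textbf{Step 4) The last valley.} If $a_j\le r\le t\le r_j$, then $U'(t)^2\le2E(r)+U(r)^2$. Hence
\[
E(r)-e_j\le\frac dR\,|U(r)|\max_{[r,r_j]}|U'|\le\frac CR\big(E(r)+U(r)^2\big).
\]
For large $R$ it follows that $|U'|\asymp P:=\sqrt{e_j}+|U|$ on $[a_j,r_j]$. Since $P'=-|U'|\le-cP$ and $R$ is large,
\begin{equation}\label{decay}
r^dU'(r)^2\le Ce^{-c(r-t)}\,t^dU'(t)^2\qquad(a_j\le t\le r\le r_j).
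\end{equation}
As long as $Q>0$ in this valley, $X$ increases and $Q$ decreases. Then \eqref{XQ} and \eqref{decay} give
\[
-Q'(r)\le Cr^{-2}\big(X(a_j)e^{-c(r-a_j)}+1\big).
\]
By \eqref{last}, the integral of the right hand side over $(a_j,\infty)$ is at most $CR^{-1}\log R$. So $\frac14\le Q\le2$ on the whole of $[a_j,r_j]$. Using \eqref{XQ} and \eqref{decay} once more,
\begin{equation}\label{Xend}
-\delta r_j=X(r_j)\ge c\int_{a_j}^{r_j}e^{c(r-a_j)}\,dr>0 .
\end{equation}

The function $U$ is bounded on $[R,a_j]$, and $|U|\le Ce^{-c(r-a_j)}$ on $[a_j,r_j]$. Together with \eqref{R} and \eqref{count}, this gives
\begin{equation}\label{Mpos}
j\asymp R,\qquad m_j\asymp R^N,\qquad M_j\asymp j^Nr_j^{2\theta-N}\asymp j^{2\theta}(R/r_j)^{N-2\theta}.
\end{equation}

Finally, the function $\zeta:=rU'+\theta U$ solves $\Delta\zeta-\zeta+p|U|^{p-1}\zeta=2U$. By Green's identity,
\[
\delta m_j=2\int_0^{r_j}Uv\,r^d\,dr=-r_jR^dQ(r_j)+(1+\theta)r_j^ds_j^2X(r_j)\ge-2r_jR^d .
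\]
If $r_j\ge4R$, then $r_j-a_j\ge r_j/2$. Since $2\theta<N$, we deduce from \eqref{Mj} and \eqref{Xend} that, for large $R$,
\begin{equation}\label{Mder}
\delta\log M_j\ge\frac{ce^{cr_j}}{r_j}-\frac{Cr_j}R>0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
Let $j$ be large. The set of $\alpha$ for which $r_j$ exists is open, stays away from $0$, and contains all large numbers. At a finite endpoint of one of its components we have $r_j\to\infty$, because zeros are simple. By \eqref{easy} and \eqref{Xend}, $r_j$ is decreasing on each component. So no component has a finite right endpoint, and the set is an interval $(\alpha_j,\infty)$.

The upper bound for $M_j$ and its limit at $\alpha_j$ follow from \eqref{easy} and \eqref{Mpos}. The same estimates show that $M_j\le\eps j^{2\theta}$, with $\eps$ small, implies $j>q$ and $r_j\ge4R$. Then \eqref{Mpos} and \eqref{Mder} apply.
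\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm1} and of Theorem \ref{thm2}-$(i)$, $(ii)$]
Statement ($i$) follows from \eqref{LE}, Lemma \ref{lem:mass} and Proposition \ref{prop:pos}.

Let $\rho\le\eps j^{2\theta}$, with $\eps$ small and $j$ large. Then $\rho<M_j^0$, which excludes $\lambda=0$. For either sign of $\sigma$, the function $M_j-\rho$ is negative near the left end of its interval of definition, by \eqref{azero} or Proposition \ref{prop:pos}. It is positive near $+\infty$, by \eqref{ainf}. So it has a zero, and only one if $M_j'>0$ at all of its zeros.

For $\sigma=1$, this last condition is part of Proposition \ref{prop:pos}. For $\sigma=-1$, it holds under the assumptions in ($ii$) once $\eps$ is small and $j_0$ is large. Otherwise, letting $\eps\to0$ and $j_0\to\infty$ would produce a sequence that contradicts Proposition \ref{prop:neg}. This proves ($ii$).

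A fixed $\rho>0$ satisfies the conditions for uniqueness in ($ii$) for all large $j$, whatever the sign of $N-1-2\theta$. Since $\lambda=\sigma r_j^2$, the estimates for $\lambda_j^\pm$ follow from Propositions \ref{prop:neg} and \ref{prop:pos}.
\end{proof}

\section{Proof of Theorem \ref{thm2} - four solutions}\label{sec:ex}

Let $N=3$, $\sigma=-1$ and $3<p\le5$. The function $w:=rU$ solves $w''+w+r^{1-p}|w|^{p-1}w=0$. The quantity
\[
H:=w'^2+w^2+\tfrac2{p+1}r^{1-p}|w|^{p+1}
\]
decreases from $H(0)=\alpha^2$, and $|H'|\le2\alpha^{p-1}r^{-p}H$. It therefore has a positive limit $\ell(\alpha,p)$ at infinity, which is continuous in $(\alpha,p)$.

Fix $p<5$ and $\alpha>0$. Then $J_j\to0$, so $r_j/j\to\pi$ by Lemma \ref{lem:mass} and Proposition \ref{prop:neg}. Also $w'^2+w^2\to\ell$, while $\int_0^{r_j}(w'^2-w^2)\,dr$ is bounded. Hence
\begin{equation}\label{limit}
\lim_{j\to\infty}j^{2-2\theta}M_j(\alpha)=2\pi^{2\theta-1}\ell(\alpha,p).
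\end{equation}

Now let $p=5$. We use a pointwise bound of the type introduced by Atkinson and Peletier \cite{AtPe}. On $(0,r_1)$ we have $U>0>U'$. The function
\[
S:=r^3\big(U'^2+\tfrac13(U^2+U^6)\big)+r^2UU'
\]
satisfies $S(0)=0$ and $S'=-\frac43r^3UU'>0$ there. Consequently
\[
\Big(\frac{-U'}{rU^3}\Big)'=\frac{3S}{r^4U^4}>0,\qquad\text{so that}\qquad\frac{-U'}{rU^3}\ge\frac{\alpha+\alpha^5}{3\alpha^3}\ge\frac{\alpha^2}3 .
\]
Integration gives $w^2\le3/\alpha^2$ on $(0,r_1)$. The Pohozaev identity reads $r_1w'(r_1)^2=2\int_0^{r_1}w^2\,dr$. Therefore
\[
\ell(\alpha,5)\le H(r_1)=w'(r_1)^2\le6/\alpha^2 .
\]

We can thus choose $\alpha'<\alpha''$ with $\ell(\alpha',5)>\ell(\alpha'',5)$. By continuity, this inequality persists for $p<5$ close to $5$. For such $p$, take $t$ strictly between the two corresponding limits in \eqref{limit}, and let $\rho=tj^{2\theta-2}$. For large $j$,
\[
M_j(0^+)=0<\rho<M_j(\alpha'),\qquad M_j(\alpha'')<\rho<M_j^0=M_j(+\infty).
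\]
So $M_j$ takes the value $\rho$ in each of the intervals $(0,\alpha')$, $(\alpha',\alpha'')$ and $(\alpha'',\infty)$. This gives three elements of $\cS_j(\rho)$ with $\lambda<0$. Statement ($ii$) provides a fourth, with $\lambda>0$, and ($iii$) is proved. \qed

\end{document}
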